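\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Rem}{Remark}
\newtheorem*{Recog}{Recognition theorem}

\title[Global linearization without converse Lyapunov theorems]{Global linearization of asymptotically stable systems without converse Lyapunov theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kvalheim and Sontag proved that the flow of a continuous vector field is topologically conjugate to a linear flow on the basin of any asymptotically stable equilibrium.
Outside dimension five, their conjugacy is as smooth as the flow away from the equilibrium.
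We give a simpler proof of the full statement, using neither a converse Lyapunov theorem nor the theorem that the basin is a Euclidean space.
A smooth cross-section is obtained by mollifying the indicator function of one reachable set, and two explicit homotopies show that it is a homotopy sphere.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $x_*$ be an asymptotically stable equilibrium of
\begin{equation}\label{eq:ode}
	\dot{x}=f(x),
\end{equation}
a differential equation on an $n$-manifold $M$ with continuous right-hand side and unique solutions.
To linearize \eqref{eq:ode} near $x_*$, the Hartman-Grobman theorem \cite{Gro59,Har60} needs $f$ to be $C^1$ and $x_*$ to be hyperbolic.
Kvalheim and Sontag \cite{KS25} showed that asymptotic stability alone is enough, and that for complete $f$ the linearization covers the whole basin of attraction.
This note gives a simpler proof of their theorem.

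The result goes back to Coleman \cite{Col65,Col66}, who treated the local problem given a Lyapunov function with spherical level sets.
Gr\"une, Sontag, and Wirth \cite[p.~133]{GSW99} sketched the global argument under restrictions on $n$, and it was completed in \cite{KS25}.
The later extensions to semiflows \cite{Jon25} and to families \cite{Kva25} also start from a smooth Lyapunov function.
The proof in \cite{KS25}, which is the simplest we know of, imports three substantial results.
\begin{enumerate}
	\item[(a)] The basin carries a proper strict $C^\infty$ Lyapunov function. For continuous $f$ this comes from Wilson's smoothing theory \cite{Wil69} (see also \cite{Nad90,FP19}).
	\item[(b)] The level sets of this function are homotopy spheres. Wilson \cite{Wil67} derives this from the theorem that the basin is diffeomorphic to $\R^n$, which rests on the Brown-Stallings characterization of Euclidean space.
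	\item[(c)] A homotopy sphere bounding a contractible manifold is a sphere (Smale, Freedman, Perelman).
\end{enumerate}

We dispense with (a) and (b).
The conjugacy needs only one hypersurface transverse to $f$, and this is much easier to produce than a Lyapunov function.
Let $R$ be the set of points reachable from $x_*$ along polygonal paths that solve \eqref{eq:ode} up to an error $\eps$, and let $u$ be a mollification of the indicator function of $R$.
Directly from these definitions,
\[
	\nabla u\cdot f\geq \tfrac{\eps}{2}\|\nabla u\|,
\]
so \emph{every} regular level set of $u$ is transverse to $f$.
Such a level set lies in a single chart, where it can be compared by hand with a round sphere.
Apart from (c), the proof uses only basic facts about flows and the Arzel\`a-Ascoli, Sard, and implicit function theorems.
We do keep (c).
Some such input is unavoidable, since the linearization theorem itself recognizes spheres (Proposition~\ref{prop:converse}).

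Several ideas below are borrowed.
Building trapping regions from approximate orbits is due to Conley \cite{Con78}, and compactness arguments showing that stability survives small errors in the velocity are standard (see \cite{CLS98}).
The construction closest to ours is that of Bernard and Suhr \cite{BS18}, who work with reachable sets of enlarged cone fields and prove a general smoothing theorem for trapping domains \cite[Prop.~4.1]{BS18}.
Related constructions occur in the theory of barrier functions \cite{MG22}.
Our comparison with a round sphere is the usual argument with nested cone neighborhoods.
The formula for the conjugacy, the reduction to $\dot y=-y$, and the cutoff giving the local statement are those of \cite{KS25}, following \cite{GSW99}.
What we believe to be new is the observation that one convolution of an indicator function, followed by Sard's theorem, does all the smoothing that the linearization theorem requires.

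The local and global results are stated in \S\ref{sec:results} as Theorems~\ref{th:local} and~\ref{th:global}, and proved in \S\ref{sec:proofs}.

\section{Results}\label{sec:results}

Throughout, $M$ is a $C^\infty$ manifold of dimension $n\geq 1$, and $1\leq k\leq\infty$.
The vector field $f$ is continuous and uniquely integrable, meaning that each initial condition determines exactly one maximal solution of \eqref{eq:ode}.
Its flow is then continuous \cite[Ch.~V, Thm~2.1]{Har02}.
The point $x_*$ is an asymptotically stable equilibrium of $f$.
A real matrix is \emph{Hurwitz} if all its eigenvalues have negative real part.

The following two statements are Theorems~1 and~2 of \cite{KS25}.
The first is local and does not require completeness.

\begin{Th}\label{th:local}
	Some open neighborhood $U$ of $x_*$ has the following properties.
	Solutions of \eqref{eq:ode} starting in $U$ exist and remain in $U$ for all $t\geq 0$.
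	For each Hurwitz $A\in\R^{n\times n}$, there is a topological embedding $h\colon U\to\R^n$ such that all these solutions obey
	\[
		h(x(t))=e^{At}h(x(0)),\qquad t\geq 0.
	\]
	When $f\in C^k$ and $n\neq 5$, one can choose $h$ to be a $C^k$ embedding of $U\setminus\{x_*\}$ in $\R^n\setminus\{0\}$ as well.
\end{Th}

\begin{Th}\label{th:global}
	Suppose that $f$ is complete, with flow $\Phi$, and let $B$ be the basin of attraction of $x_*$.
	Each Hurwitz $A\in\R^{n\times n}$ admits a homeomorphism $h\colon B\to\R^n$ with
	\[
		h(\Phi^t(x))=e^{At}h(x),\qquad t\in\R,\ x\in B.
	\]
	When $\Phi\in C^k$ and $n\neq 5$, one can choose $h$ to be a $C^k$-diffeomorphism from $B\setminus\{x_*\}$ onto $\R^n\setminus\{0\}$ as well.
\end{Th}

Here is the precise form of (c), the one deep result that we quote.

\begin{Recog}
	Let $W$ be a compact contractible $C^\infty$ $n$-manifold whose boundary $L$ is homotopy equivalent to the unit sphere $\Sph^{n-1}\subset\R^n$.
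	Then $L$ is homeomorphic to $\Sph^{n-1}$, and it is $C^\infty$-diffeomorphic to $\Sph^{n-1}$ if $n\neq 5$.
\end{Recog}

For $n\leq 3$ this follows from the classification of closed manifolds of dimension at most two.
It is due to Perelman for $n=4$ (see \cite[Cor.~0.2]{MT07}), to Freedman for $n=5$ \cite[Thm~1.6]{Fre82}, and to Smale for $n\geq 6$ \cite[Thm~5.1]{Sma62}.

\begin{Rem}\label{rem:saving}
	A Lyapunov function as in (a) must be strictly monotone along every nonconstant orbit, proper on $B$, and smooth at $x_*$.
	Its construction therefore needs control at both ends of $B\setminus\{x_*\}$.
	Our function $u$ is constant near $x_*$ and has compact support.
	We check only a weak inequality, which convolution preserves, and Sard's theorem supplies strictness on the one level where it is needed.
\end{Rem}

The last result is not used in the proofs of the theorems.
It shows that any proof of Theorem~\ref{th:global} must also recognize spheres, and it adapts the argument of \cite[Prop.~1]{KS25} to all dimensions.

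\begin{Prop}\label{prop:converse}
	Let $n\geq 2$, and let $\Sigma$ be a closed $C^\infty$ manifold such that $\R\times\Sigma$ is diffeomorphic to $\R^n\setminus\{0\}$.
	The statement of Theorem~\ref{th:global} implies, without the recognition theorem, that $\Sigma$ is homeomorphic to $\Sph^{n-1}$, and diffeomorphic to it if $n\neq 5$.
\end{Prop}

For example, every smooth homotopy $4$-sphere is a regular level set of a smooth function on $\Sph^5$ with just two critical points \cite[Thm~2]{Hir65}, and so satisfies the hypothesis.
Theorem~\ref{th:global} thus contains Freedman's theorem for smooth homotopy $4$-spheres.

\section{Proofs}\label{sec:proofs}

We start with two standard consequences of asymptotic stability for a flow $\Phi$, whose basin $B$ is open and invariant.
Every neighborhood $N$ of $x_*$ contains a forward invariant open neighborhood $N'$, namely the union of the forward images of a sufficiently small open neighborhood.
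The open sets $\Phi^{-t}(N')$ increase with $t$ and cover $B$.
Hence, for each compact $K\subset B$,
\begin{equation}\label{eq:attract}
	\Phi^t\to x_* \text{ uniformly on $K$ as $t\to+\infty$.}
\end{equation}
If $\Phi^{-t}(x)\in K$ for all $t\geq 0$, then $x\in\Phi^t(K)$ for all $t\geq0$, which forces $x=x_*$.
In other words,
\begin{equation}\label{eq:escape}
	\text{the backward orbit of a point $x\neq x_*$ cannot stay in $K$.}
\end{equation}

As in \cite{KS25}, the local theorem follows from the global one by a cutoff.

\begin{proof}[Proof of Theorem~\ref{th:local}, given Theorem~\ref{th:global}]
	Take a compactly supported $C^\infty$ function $\psi\geq 0$ with $\psi=1$ near $x_*$.
	We check that $\psi f$ is uniquely integrable.
	Near a zero $p$ of $\psi$ we have $\|\psi(x)f(x)\|\leq C\|x-p\|$ in coordinates, so by Gr\"onwall's inequality only the constant solution passes through $p$.
	Every other solution has the form $x\circ\sigma$, where $x$ solves \eqref{eq:ode} with the same initial value and $\sigma$ is determined by the $C^1$ equation $\dot\sigma=\psi(x(\sigma))$, $\sigma(0)=0$.

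	Having compact support, $\psi f$ generates a flow $\Phi$, which is $C^k$ if $f$ is.
	The point $x_*$ is asymptotically stable for $\Phi$, with some basin $B$.
	Let $U\subset B\cap\{\psi=1\}$ be an open neighborhood of $x_*$ that is forward invariant under $\Phi$.
	Forward orbits in $U$ solve \eqref{eq:ode}, so it suffices to restrict to $U$ the maps given by Theorem~\ref{th:global}.
\end{proof}

We turn to the main argument.

\begin{proof}[Proof of Theorem~\ref{th:global}]
	Use a $C^\infty$ chart to identify an open neighborhood of $x_*$ in $B$ with $\R^n$, so that $x_*=0$.
	Let $D_r$ be the closed ball of radius $r$ about $0$ in this chart.

	\smallskip
	\emph{Step 1: a bounded reachable set.}
	Call a continuous piecewise affine path $\gamma\colon[a,b]\to\R^n$, $a<b$, an \emph{$\eps$-polygon} if $\|\dot\gamma-f(\gamma)\|<\eps$ on each of its finitely many closed pieces.
	Let $R_\eps$ be the set of final points of $\eps$-polygons starting at $0$.
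	It contains $0$ because $f(0)=0$, and it is open because the last vertex of an $\eps$-polygon can be moved slightly.

	We claim that $R_\eps\subset D_1$ for some $\eps>0$.
	If not, for each $j\geq 1$ some $(1/j)$-polygon starting at $0$ leaves $D_1$.
	Stop it when it first meets $\partial D_1$, shift this time to $0$, and prolong it into the past by the constant path at the origin.
	This gives uniformly Lipschitz paths $\gamma_j\colon(-\infty,0]\to D_1$ with $\|\gamma_j(0)\|=1$ and
	\[
		\Big\|\gamma_j(0)-\gamma_j(t)-\int_t^0 f(\gamma_j(s))\,ds\Big\|\leq \frac{|t|}{j},\qquad t\leq 0.
	\]
	By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to a solution $\gamma\colon(-\infty,0]\to D_1$ of \eqref{eq:ode} with $\|\gamma(0)\|=1$.
	By uniqueness of solutions $\gamma$ is a backward orbit of $\Phi$, contradicting \eqref{eq:escape}.
	Fix $\eps$ with $R\coloneqq R_\eps\subset D_1$.

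	\smallskip
	\emph{Step 2: mollification.}
	Choose $\delta\in(0,1)$ so that $D_{2\delta}\subset R$ and so that $\|f(y)-f(x)\|<\eps/2$ whenever $x\in D_2$ and $\|y-x\|\leq 2\delta$.
	Take a $C^\infty$ function $\varphi\geq 0$ with support in $D_\delta$ and integral $1$, and set
	\[
		u(x)\coloneqq\int \one_R(x-z)\,\varphi(z)\,dz.
	\]
	Then $u$ is $C^\infty$, equals $1$ on $D_\delta$, and vanishes outside $D_2$.
	Extend it by zero to $B$.

	Let $x\in D_2$ and $v=f(x)+w$ with $\|w\|\leq\eps/2$, and let $t>0$ satisfy $t\|v\|\leq\delta$.
	For each $z\in D_\delta$, the segment $s\mapsto x-z+sv$, $0\leq s\leq t$, stays within $2\delta$ of $x$ and is therefore an $\eps$-polygon.
	By concatenation, $x-z\in R$ implies $x-z+tv\in R$.
	Integrating against $\varphi$ gives $u(x+tv)\geq u(x)$, and letting $t\to0$ gives $\nabla u(x)\cdot(f(x)+w)\geq 0$.
	Minimizing over $w$, we obtain
	\begin{equation}\label{eq:key}
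		\nabla u\cdot f\geq\tfrac{\eps}{2}\|\nabla u\|\quad\text{on $D_2$.}
	\end{equation}
	By Sard's theorem, $u$ has a regular value $c\in(0,1)$.
	Then $W\coloneqq\{u\geq c\}$ is a compact $C^\infty$ $n$-manifold with boundary $L\coloneqq\{u=c\}$, and $D_\delta\subset W\subset D_2$.

	\smallskip
	\emph{Step 3: the crossing time.}
	Let $x\in B\setminus\{x_*\}$.
	By \eqref{eq:key}, the $C^1$ function $t\mapsto u(\Phi^t(x))$ is nondecreasing, and its derivative is positive wherever its value is $c$.
	It is eventually $1$, and it takes a value below $c$ by \eqref{eq:escape} with $K=W$.
	So it equals $c$ at exactly one time $\tau(x)$, and
	\begin{equation}\label{eq:sign}
		u(\Phi^t(x))-c\quad\text{has the same sign as}\quad t-\tau(x).
	\end{equation}
	By \eqref{eq:sign} the sets $\{\tau<t\}$ and $\{\tau>t\}$ are open, so $\tau$ is continuous.
	Since $u(\Phi^t(x_*))=1$ for every $t$, \eqref{eq:sign} also shows that $\tau(x)\to-\infty$ as $x\to x_*$.
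	The map $\rho(x)\coloneqq\Phi^{\tau(x)}(x)$ is a retraction of $B\setminus\{x_*\}$ onto $L$, and
	\begin{equation}\label{eq:equivariance}
		\tau\circ\Phi^t=\tau-t,\qquad \rho\circ\Phi^t=\rho.
	\end{equation}
	If $\Phi\in C^k$, then $\tau$ and $\rho$ are $C^k$ by the implicit function theorem.

	\smallskip
	\emph{Step 4: $L$ is a sphere.}
	The set $W$ is forward invariant, so by \eqref{eq:attract} the maps $\Phi^t|_W$, $0\leq t\leq\infty$, with $\Phi^\infty\equiv x_*$, form a contraction of $W$.
	Let $\pi(x)\coloneqq\delta x/\|x\|$ be the radial retraction of the punctured chart onto $\partial D_\delta$.
	The maps $\pi\colon L\to\partial D_\delta$ and $\rho\colon\partial D_\delta\to L$ are homotopy inverses.
	Indeed, as $s$ runs over $[0,1]$, the formulas
	\[
		\rho\big((1-s)x+s\pi(x)\big)\quad(x\in L),
		\qquad
		\pi\big(\Phi^{s\tau(y)}(y)\big)\quad(y\in\partial D_\delta)
	\]
	join the identity maps to $\rho\circ\pi$ and $\pi\circ\rho$, respectively.
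	The first is defined because the radial segment lies in the punctured chart.
	The second is defined because $\tau(y)<0$, so that $\Phi^{s\tau(y)}(y)\in W\setminus\{0\}$ by \eqref{eq:sign}.
	The recognition theorem now gives a homeomorphism $P\colon L\to\Sph^{n-1}$, which we take to be a $C^\infty$-diffeomorphism if $n\neq5$.

	\smallskip
	\emph{Step 5: the conjugacy.}
	Define $h\colon B\to\R^n$ and $g\colon\R^n\to B$ by $h(x_*)=0$, $g(0)=x_*$, and otherwise
	\[
		h(x)=e^{\tau(x)}P(\rho(x)),\qquad
		g(y)=\Phi^{-\log\|y\|}\big(P^{-1}(y/\|y\|)\big).
	\]
	By \eqref{eq:equivariance}, these maps are mutually inverse and $h\circ\Phi^t=e^{-t}h$.
	Away from $x_*$ and $0$ they are continuous, and they are $C^k$ there if $\Phi\in C^k$ and $n\neq5$.
	The map $h$ is continuous at $x_*$ because $\tau\to-\infty$ there, and $g$ is continuous at $0$ by \eqref{eq:attract} with $K=L$.
	This proves the theorem for $A=-I$.

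	For any other Hurwitz $A$, the case just proved, applied to the $C^\infty$ flow $e^{At}$ on $\R^n$, gives a map $h_A$ with $h_A\circ e^{At}=e^{-t}h_A$.
	Then $h_A^{-1}\circ h$ has all the required properties.
\end{proof}

It remains to prove the converse statement.

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
	Let $F\colon\R\times\Sigma\to\R^n\setminus\{0\}$ be a diffeomorphism.
	It matches the two ends of its domain with those of its range.
	After reversing the coordinate $t\in\R$ if necessary, the sets $\{0\}\cup F((t,\infty)\times\Sigma)$ therefore form a neighborhood basis of $0$.

	Put $X=F_*\partial_t$.
	Take a locally finite $C^\infty$ partition of unity $(\chi_j)_{j\geq1}$ on $\R^n\setminus\{0\}$ with compact supports, and choose $c_j\in(0,1]$ with $c_j\|\chi_jX\|_{C^j}\leq2^{-j}$.
	Then $f=\sum_jc_j\chi_jX$ is a $C^\infty$ vector field on $\R^n$ that vanishes at $0$ and elsewhere equals $aX$ with $0<a\leq1$.
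	It is thus complete, and its nonconstant orbits are the curves $F(\R\times\{p\})$, traversed toward $0$.
	The neighborhoods above are forward invariant, so $0$ is globally asymptotically stable.

	The map $h$ given by Theorem~\ref{th:global} for $A=-I$ carries these curves bijectively onto the open rays from the origin.
	Hence
	\[
		p\mapsto h(F(0,p))/\|h(F(0,p))\|
	\]
	is a continuous bijection $\Sigma\to\Sph^{n-1}$, and so a homeomorphism.
	If $n\neq5$, take $h$ to be a $C^\infty$-diffeomorphism away from $0$.
	Then $h(F(\{0\}\times\Sigma))$ is transverse to the rays, and the bijection is a diffeomorphism.
\end{proof}

\section*{Additional Comments}

Smoothness of the flow enters only in Steps~3 and~5, and only on $\R\times(B\setminus\{x_*\})$.
The proof therefore also gives the refinement in \cite[Rem.~4]{KS25}, which assumes no smoothness at the equilibrium.

The restriction $n\neq5$ enters only through the choice of $P$.
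By \cite[Prop.~1]{KS25}, it can be removed exactly when the smooth $4$-dimensional Poincar\'e conjecture holds.
Counterexamples to that conjecture were announced in an OpenAI preprint of December 2026; see \cite{Ver26}, which treats them as not yet independently verified.
If they are correct, the restriction is necessary.
Nothing above depends on them.

\end{document}
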